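\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}

\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\title{A short proof of the balanced truncation error bound\\
for fully nonlinear stochastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Redmann's a-priori error bound for balanced
truncation of nonlinear stochastic systems with controlled diffusion. Two consecutive truncations
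form a projection of two copies of the full system. We observe that this projection commutes with
the matrix of the classical storage function, so it cannot increase the Ito drift of that
function. The bound then follows from Ito's formula and the triangle inequality. The argument
needs no residual terms, no Gramians of reduced systems and no Gronwall lemma. It also yields a
weighted estimate for random multiplicative controls.
\end{abstract}

\section{Introduction}

Model order reduction replaces a large dynamical system by a small one with nearly the same
input-output behaviour. Balanced truncation (BT) \cite{moore} does this by diagonalizing two
Gramians simultaneously and discarding the coordinates with small diagonal entries $\sigma_k$.
For linear deterministic systems, the $L^2$-gain of the error is at most twice the sum of the
discarded $\sigma_k$ \cite{enns, glover}.

This bound has time-domain proofs that work with the difference and the sum of the full state $x$
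and the reduced state $z$, see \cite{sandberg}. A concise version uses the storage function
\begin{align}\label{storage}
 (x-z)^\top\Sigma(x-z)+\sigma^2(x+z)^\top\Sigma^{-1}(x+z),
\end{align}
where $\Sigma$ is the balanced Gramian and $\sigma$ is the entry being removed. It is presented in
\cite[Section 3.1]{borja}, where the idea is traced to Willems \cite{willems}. Besselink, van de
Wouw, Scherpen and Nijmeijer \cite{bess13, bess14} obtained the bound for deterministic nonlinear
systems with point symmetric vector fields. Stochastic linear and bilinear systems are covered by
\cite{bdr, red_bil, red_diff}. Redmann \cite[Theorem 5.2]{red} proved the bound for systems whose
drift, diffusion and output are all nonlinear. His theorem is the subject of this paper.

The proof in \cite{red} writes the reduced system as the full system perturbed by one residual in
the drift and one in the diffusion. It estimates the two summands of \eqref{storage} separately,
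matches the residual terms by trace computations and applies Gronwall's lemma twice. To iterate
this step, it needs a further proposition, which shows that truncation preserves both Gramian
inequalities. Residuals and iteration are already present in the linear proof of \cite{borja}.

The goal of this paper is to replace this machinery by one observation. For $\sigma=\sigma_k$, the
quadratic form \eqref{storage} has no term $x_kz_k$. Hence, truncating $x$ to order $k$ and $z$ to
order $k-1$ is an orthogonal projection with respect to this form. A dissipation inequality for
two copies of the \emph{full} system therefore passes directly to the pair of truncations, for
every $k$ and in the presence of noise. The function \eqref{storage}, the use of point symmetry and
the telescoping sum come from the works above. It is also well known that Galerkin projection in
an energy inner product preserves energy estimates \cite{kalash, rowley}. Our contribution is to
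apply this principle to the doubled system, a step that we have not found in the literature.
\smallskip

Section \ref{sec_setting} fixes the notation and states the projection inequality. Section
\ref{sec_gram} turns the definition of the Gramians into two pointwise estimates. Section
\ref{sec_BT} introduces the truncated systems, and Section \ref{sec_bound} proves the error bound.
The appendix is not needed for the estimate. It confirms that the truncated equations are
solvable. No result of \cite{red} is used.

\section{Setting}\label{sec_setting}

We work on a filtered probability space satisfying the usual conditions. It carries an
$\R^q$-valued Wiener process $w$, with respect to the filtration, with
$\mathbb E[w(t)w(t)^\top]=Kt$ and $K=(k_{ij})$. For $T>0$, let $L^2_T$ be the space of
progressively measurable processes with
$\|u\|_{L^2_T}^2:=\mathbb E\int_0^T\|u(t)\|^2dt<\infty$. Given an $\R^m$-valued control
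$u\in L^2_T$, the system of \cite{red} is
\begin{equation}\label{system}
\begin{aligned}
 dx(t)&=F(x(t),u(t))\,dt+\Phi(x(t),u(t))\,dw(t),\qquad x(0)=0,\\
 y(t)&=h(x(t))+Eu(t),
\end{aligned}
\end{equation}
with state in $\R^n$, output in $\R^p$ and coefficients
\begin{align*}
 F(x,v)=f(x)+Bv+G(x)v,\qquad \Phi(x,v)=\Gamma(x)+M(v).
\end{align*}
Here, $G=[g_1\ \dots\ g_m]$, $\Gamma=[\gamma_1\ \dots\ \gamma_q]$ and $M(v)=[M_1v\ \dots\ M_qv]$.
The maps $f,g_i,\gamma_j:\R^n\to\R^n$ and $h:\R^n\to\R^p$ are measurable and may be nonlinear,
while $B,M_j\in\R^{n\times m}$ and $E\in\R^{p\times m}$. For $v\in\R^m$, let $\tilde v$ be the
vector obtained by setting $v_i$ to zero whenever $g_i\equiv0$. Thus $G(x)v=G(x)\tilde v$, and
$\tilde u$ is the multiplicative part of the control.

For a positive semidefinite $X\in\R^{d\times d}$, vectors $x,a\in\R^d$ and $b\in\R^{d\times q}$,
we put
\begin{align*}
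 V_X(x)=x^\top Xx,\qquad \I_X(x,a,b)=2x^\top Xa+\trace(b^\top XbK).
\end{align*}
By Ito's formula \cite[Chapter 1, Theorem 6.4]{mao}, an Ito process with $dx=a\,dt+b\,dw$
satisfies
\begin{align}\label{ito}
 dV_X(x)=\I_X(x,a,b)\,dt+2x^\top Xb\,dw.
\end{align}
The drift $\I_X$ is linear in $X$, and $\I_{R^\top XR}(x,a,b)=\I_X(Rx,Ra,Rb)$ for every matrix $R$
of fitting size. It also behaves well under projections.

\begin{prop}\label{prop_proj}
Let $X\geq0$ commute with $\Pi=\Pi^\top=\Pi^2$. If $\Pi x=x$, then
\begin{align*}
 \I_X(x,\Pi a,\Pi b)\leq\I_X(x,a,b)\qquad\text{for all }a,b.
\end{align*}
\end{prop}
\begin{proof}
The first summands agree, because $x^\top X\Pi=x^\top\Pi X=x^\top X$. The traces are ordered,
because $X-\Pi X\Pi=(I-\Pi)X(I-\Pi)\geq0$ and $K\geq0$.
\end{proof}

\section{Gramians -- definition and pointwise estimates}\label{sec_gram}

Fix $\delta>0$ and a positive definite $\U\in\R^{m\times m}$. For $x,z\in\R^n$ and a function
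$\varphi$ on $\R^n$, we abbreviate $\Delta\varphi=\varphi(x)-\varphi(z)$. With the Frobenius norm
$\|\cdot\|_F$, the three expressions that define the Gramians in \cite{red} are
\begin{align*}
 LV_X(x,z;\delta)&=\I_X(x-z,\Delta f,\Delta\Gamma)+\delta^2\|X^{\frac12}\Delta G\|_F^2,\\
 S_X(x,z)&=B^\top X(x-z)+\sum_{i,j=1}^qM_i^\top X\Delta\gamma_j\,k_{ij},\qquad
 U_X=\U-\sum_{i,j=1}^qM_i^\top XM_j\,k_{ij}.
\end{align*}

\begin{defn}[{\cite[Definitions 3.2 and 3.3]{red}}]\label{def_gram}
Matrices $P>0$ and $Q\geq0$ are a reachability and an observability Gramian of \eqref{system} if
$U_{P^{-1}}>0$ and, for all $x,z\in\R^n$,
\begin{align}
 LV_{P^{-1}}(x,z;\delta)&\leq-S_{P^{-1}}(x,z)^\top U_{P^{-1}}^{-1}S_{P^{-1}}(x,z),\label{gramP}\\
 LV_Q(x,z;\delta)&\leq-\|h(x)-h(z)\|^2.\label{gramQ}
\end{align}
\end{defn}

These inequalities control the difference and the sum of two copies of the full system.

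\begin{prop}\label{prop_point}
Let $P$ and $Q$ be Gramians, and let $f$, $G$ and $\Gamma$ be point symmetric, i.e., odd
functions. Set $\beta(v)=\|\tilde v\|^2/\delta^2$. Then, for all $x,z\in\R^n$ and $v\in\R^m$,
\begin{align}
 \I_Q\big(x-z,F(x,v)-F(z,v),\Phi(x,v)-\Phi(z,v)\big)
 &\leq\beta(v)V_Q(x-z)-\|h(x)-h(z)\|^2,\label{minus}\\
 \I_{P^{-1}}\big(x+z,F(x,v)+F(z,v),\Phi(x,v)+\Phi(z,v)\big)
 &\leq\beta(v)V_{P^{-1}}(x+z)+4\|\U^{\frac12}v\|^2.\label{plus}
\end{align}
\end{prop}
\begin{proof}
Let $X\geq0$ and $c\in\R^m$. We expand $\I_X$ and use Young's inequality in the form
$2(x-z)^\top X\Delta G\,\tilde v\leq\delta^2\|X^{\frac12}\Delta G\|_F^2+\beta(v)V_X(x-z)$.
Omitting the arguments of $LV_X$ and $S_X$, this gives
\begin{align*}
 &\I_X\big(x-z,\Delta f+\Delta G\,v+Bc,\Delta\Gamma+M(c)\big)\\
 &\qquad=\I_X(x-z,\Delta f,\Delta\Gamma)+2(x-z)^\top X\Delta G\,\tilde v
   +2c^\top S_X+c^\top(\U-U_X)c\\
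 &\qquad\leq\beta(v)V_X(x-z)+c^\top\U c+\big[LV_X+2c^\top S_X-c^\top U_Xc\big].
\end{align*}
For $X=Q$ and $c=0$, we obtain \eqref{minus} from \eqref{gramQ}. For $X=P^{-1}$, inequality
\eqref{gramP} bounds the square bracket by $-(S_X-U_Xc)^\top U_X^{-1}(S_X-U_Xc)\leq0$. Hence,
\begin{align}\label{generalP}
 \I_{P^{-1}}\big(x-z,\Delta f+\Delta G\,v+Bc,\Delta\Gamma+M(c)\big)
 \leq\beta(v)V_{P^{-1}}(x-z)+c^\top\U c.
\end{align}
Now choose $c=2v$ and replace $z$ by $-z$. Point symmetry turns the differences into sums, which
yields \eqref{plus}.
\end{proof}

\section{The balanced system and its truncations}\label{sec_BT}

System \eqref{system} has a balanced realization if there is an invertible matrix $\mathcal S$ with
\begin{align*}
 \mathcal SP\mathcal S^\top=\mathcal S^{-\top}Q\mathcal S^{-1}
 =\Sigma=\diag(\sigma_1,\dots,\sigma_n).
\end{align*}
The $\sigma_k$ are the Hankel singular values. They are positive because $P>0$. Passing to the
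state $\mathcal Sx$ affects neither $y$, nor $\tilde u$, nor point symmetry. Moreover, $X$ enters
$LV_X$, $S_X$ and $U_X$ only through products $e^\top Xe'$ of vectors that the change of
coordinates multiplies by $\mathcal S$. These products are unchanged if $X$ is replaced by
$\mathcal S^{-\top}X\mathcal S^{-1}$. Therefore, the transformed system has the Gramians
$P=Q=\Sigma$. From now on, \eqref{system} denotes this transformed system.

The reduced system of order $k$ sets the last $n-k$ state variables to zero and deletes their
equations. We pad its state $x_k$ with zeros to get $\xi_k=(x_k^\top,0)^\top\in\R^n$. With
$\Pi_k=\diag(I_k,0)\in\R^{n\times n}$, the reduced system then reads
\begin{equation}\label{reduced}
\begin{aligned}
 d\xi_k(t)&=\Pi_kF(\xi_k(t),u(t))\,dt+\Pi_k\Phi(\xi_k(t),u(t))\,dw(t),\qquad\xi_k(0)=0,\\
 y_k(t)&=h(\xi_k(t))+Eu(t).
\end{aligned}
\end{equation}
In particular, $\Pi_k\xi_k=\xi_k$ and $y_n=y$. As in \cite{red}, we take the coefficients to be
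regular enough for these equations to have solutions on $[0,T]$. Lemma \ref{lem_exist} shows that
continuity of $f$, $G$ and $\Gamma$ suffices.

\section{Error bound for the reduced system}\label{sec_bound}

We can now prove \cite[Theorem 5.2]{red}.

\begin{thm}\label{thm_main}
Suppose that \eqref{system} has Gramians in the sense of Definition \ref{def_gram} and a balanced
realization, and that $f$, $G$ and $\Gamma$ are point symmetric. Let $u\in L^2_T$ be such that
$\tilde u$ is deterministic. Then, the output $y_r$ of the reduced system of order $r<n$ satisfies
\begin{align}\label{bound}
 \|y-y_r\|_{L^2_T}\leq2\sum_{k=r+1}^n\sigma_k\,\|\U^{\frac12}u\|_{L^2_T}
 \exp\big\{0.5\,\|\tilde u\|_{L^2_T}^2/\delta^2\big\}.
\end{align}
\end{thm}
\begin{proof}
Fix $k\in\{r+1,\dots,n\}$ and stack two consecutive truncations:
\begin{align*}
 \zeta=\begin{bmatrix}\xi_k\\ \xi_{k-1}\end{bmatrix},\quad
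 a=\begin{bmatrix}F(\xi_k,u)\\ F(\xi_{k-1},u)\end{bmatrix},\quad
 b=\begin{bmatrix}\Phi(\xi_k,u)\\ \Phi(\xi_{k-1},u)\end{bmatrix},\quad
 \Pi=\begin{bmatrix}\Pi_k&0\\0&\Pi_{k-1}\end{bmatrix}.
\end{align*}
Then, $d\zeta=\Pi a\,dt+\Pi b\,dw$ and $\Pi\zeta=\zeta$. With $R_\pm=[\,I\ \ {\pm I}\,]$, the matrix
of the form \eqref{storage} for $\sigma=\sigma_k$ is
\begin{align*}
 H=R_-^\top\Sigma R_-+\sigma_k^2R_+^\top\Sigma^{-1}R_+
 =\begin{bmatrix}D_+&D_-\\ D_-&D_+\end{bmatrix}\geq0,
 \qquad D_\pm=\sigma_k^2\Sigma^{-1}\pm\Sigma.
\end{align*}
All blocks of $H$ and $\Pi$ are diagonal. The $k$th diagonal entry of $D_-$ is zero, so that
$D_-\Pi_k=D_-\Pi_{k-1}$. Consequently,
\begin{align}\label{commute}
 H\Pi=\Pi H.
\end{align}
Propositions \ref{prop_proj} and \ref{prop_point}, the latter with $P=Q=\Sigma$, now give
\begin{align*}
 \I_H(\zeta,\Pi a,\Pi b)\leq\I_H(\zeta,a,b)
 &=\I_\Sigma(R_-\zeta,R_-a,R_-b)+\sigma_k^2\,\I_{\Sigma^{-1}}(R_+\zeta,R_+a,R_+b)\\
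 &\leq\beta(u)V_H(\zeta)-\|y_k-y_{k-1}\|^2+4\sigma_k^2\|\U^{\frac12}u\|^2.
\end{align*}
The integrating factor $\rho(t)=\exp\{-\int_0^t\beta(u(s))\,ds\}$ removes the first term on the
right. Indeed, \eqref{ito}, the product rule and $\zeta(0)=0$ yield
\begin{align*}
 0\leq\rho(t)V_H(\zeta(t))
 \leq\int_0^t\rho\,\Big(4\sigma_k^2\|\U^{\frac12}u\|^2-\|y_k-y_{k-1}\|^2\Big)ds+N(t),
\end{align*}
where $N(t)=2\int_0^t\rho\,\zeta^\top H\Pi b\,dw$ is a continuous local martingale. We evaluate
this at $\tau_j=T\wedge\inf\{t:|N(t)|\geq j\}$, use $\mathbb E[N(\tau_j)]=0$ and let $j\to\infty$.
By monotone convergence,
$\|\sqrt\rho\,(y_k-y_{k-1})\|_{L^2_T}\leq2\sigma_k\|\sqrt\rho\,\U^{\frac12}u\|_{L^2_T}$.
Summing over $k$, the triangle inequality gives
\begin{align}\label{weighted}
 \|\sqrt\rho\,(y-y_r)\|_{L^2_T}\leq2\sum_{k=r+1}^n\sigma_k\,\|\sqrt\rho\,\U^{\frac12}u\|_{L^2_T}.
\end{align}
Since $\tilde u$ is deterministic, we have
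$\exp\{-\|\tilde u\|_{L^2_T}^2/\delta^2\}\leq\rho\leq1$ on $[0,T]$, and \eqref{bound} follows.
\end{proof}

The single identity \eqref{commute} does three jobs that are separate in \cite{red}. In the $k$th
coordinate, it replaces the cancellation of the drift residual, which is familiar from the linear
theory, and also the trace computations for the diffusion residual. In the coordinates beyond $k$,
it replaces the inheritance of Gramians in \cite[Proposition 5.1]{red}. Because of the stopping
times, no moment bounds for the states are required.

\begin{remark}
The assumption that $\tilde u$ is deterministic enters only in the last sentence of the proof.
Thus, \eqref{weighted} holds for every $u\in L^2_T$. In particular, if $\tilde u$ is random with
$\int_0^T\|\tilde u(t)\|^2dt\leq C$ almost surely, then \eqref{bound} holds with $C$ in place of
$\|\tilde u\|_{L^2_T}^2$.
\end{remark}

\appendix
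\section{Supporting lemma}

Solvability of the truncated equations follows from Krylov's theorem for monotone coefficients. We
use the following special case of \cite[Theorem 3.1.1]{prevot}. Let $\hat w$ be a standard Wiener
process. Let $a(t,x)$ and $b(t,x)$ be progressively measurable random coefficients that are
continuous in $x$ and satisfy
$\int_0^T\sup_{\|x\|\leq\ell}(\|a(t,x)\|+\|b(t,x)\|_F^2)\,dt<\infty$ for every $\ell>0$. Suppose
that
\begin{align*}
 2(x-z)^\top\big(a(t,x)-a(t,z)\big)+\|b(t,x)-b(t,z)\|_F^2&\leq\kappa(t)\|x-z\|^2,\\
 2x^\top a(t,x)+\|b(t,x)\|_F^2&\leq\kappa(t)(1+\|x\|^2)
\end{align*}
for all $t,x,z$ and an adapted process $\kappa\geq0$ with integrable paths. Then,
$dx=a(t,x)\,dt+b(t,x)\,d\hat w$ with $x(0)=0$ has a unique continuous adapted solution on $[0,T]$.

\begin{lem}\label{lem_exist}
Let \eqref{system} be balanced, and let $f$, $G$ and $\Gamma$ be point symmetric and continuous.
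Then, \eqref{reduced} has a unique solution on $[0,T]$ for every $k\leq n$ and every $u\in L^2_T$.
\end{lem}
\begin{proof}
Point symmetry implies that $f$, $G$ and $\Gamma$ vanish at $0$. Let $x,z\in\im\Pi_k$. We apply
Proposition \ref{prop_proj} with $X=\Sigma^{-1}$ and $\Pi=\Pi_k$. Then we use \eqref{generalP},
first with $c=0$ and second with $z=0$ and $c=v$. This gives
\begin{align*}
 \I_{\Sigma^{-1}}\big(x-z,\Pi_k[F(x,v)-F(z,v)],\Pi_k[\Phi(x,v)-\Phi(z,v)]\big)
 &\leq\beta(v)V_{\Sigma^{-1}}(x-z),\\
 \I_{\Sigma^{-1}}\big(x,\Pi_kF(x,v),\Pi_k\Phi(x,v)\big)
 &\leq\beta(v)V_{\Sigma^{-1}}(x)+\|\U^{\frac12}v\|^2.
\end{align*}
Write $w=W\hat w$, where $WW^\top=K$ and $\hat w$ is a standard Wiener process whose dimension is
the rank of $K$. The two inequalities are then the above conditions for the variable
$\Sigma^{-\frac12}\xi_k\in\im\Pi_k\cong\R^k$, with $\kappa=\beta(u)+\|\U^{\frac12}u\|^2$. The
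integrability condition holds because the coefficients are continuous in $x$ and affine in $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdr}
P.~Benner, T.~Damm, and Y.~R. Rodriguez~Cruz.
Dual pairs of generalized Lyapunov inequalities and balanced truncation of stochastic linear
systems. \emph{IEEE Trans. Automat. Control}, 62(2):782--791, 2017.

\bibitem{bess13}
B.~Besselink, N.~van~de Wouw, J.~M.~A. Scherpen, and H.~Nijmeijer.
Generalized incremental balanced truncation for nonlinear systems.
In \emph{Proc. 52nd IEEE Conference on Decision and Control}, pages 5552--5557, 2013.

\bibitem{bess14}
B.~Besselink, N.~van~de Wouw, J.~M.~A. Scherpen, and H.~Nijmeijer.
Model reduction for nonlinear systems by incremental balanced truncation.
\emph{IEEE Trans. Automat. Control}, 59(10):2739--2753, 2014.

\bibitem{borja}
P.~Borja, J.~M.~A. Scherpen, and K.~Fujimoto.
Extended balancing of continuous LTI systems: a structure-preserving approach.
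arXiv:2001.00651, 2020.

\bibitem{enns}
D.~F. Enns.
Model reduction with balanced realizations: an error bound and a frequency weighted
generalization. In \emph{Proc. 23rd IEEE Conference on Decision and Control}, pages 127--132, 1984.

\bibitem{glover}
K.~Glover.
All optimal Hankel-norm approximations of linear multivariable systems and their
$L^\infty$-error bounds. \emph{Internat. J. Control}, 39(6):1115--1193, 1984.

\bibitem{kalash}
I.~Kalashnikova, M.~F. Barone, S.~Arunajatesan, and B.~G. van Bloemen~Waanders.
Construction of energy-stable projection-based reduced order models.
\emph{Appl. Math. Comput.}, 249:569--596, 2014.

\bibitem{mao}
X.~Mao.
\emph{Stochastic Differential Equations and Applications}. Horwood, second edition, 2007.

\bibitem{moore}
B.~C. Moore.
Principal component analysis in linear systems: controllability, observability, and model
reduction. \emph{IEEE Trans. Automat. Control}, 26(1):17--32, 1981.

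\bibitem{prevot}
C.~Pr\'ev\^ot and M.~R\"ockner.
\emph{A Concise Course on Stochastic Partial Differential Equations}.
Lecture Notes in Mathematics 1905, Springer, 2007.

\bibitem{red_bil}
M.~Redmann.
Energy estimates and model order reduction for stochastic bilinear systems.
\emph{Internat. J. Control}, 93(8):1954--1963, 2020.

\bibitem{red_diff}
M.~Redmann.
Dimension reduction for large-scale stochastic systems with non-zero initial states and controlled
diffusion. arXiv:2408.00581, 2024.

\bibitem{red}
M.~Redmann.
Model reduction for fully nonlinear stochastic systems. arXiv:2508.02263, 2025.

\bibitem{rowley}
C.~W. Rowley, T.~Colonius, and R.~M. Murray.
Model reduction for compressible flows using POD and Galerkin projection.
\emph{Physica D}, 189:115--129, 2004.

\bibitem{sandberg}
H.~Sandberg and A.~Rantzer.
Balanced truncation of linear time-varying systems.
\emph{IEEE Trans. Automat. Control}, 49(2):217--229, 2004.

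\bibitem{willems}
J.~C. Willems.
Model reduction by balancing. Lecture slides, 2002. Cited after \cite{borja}.

\end{thebibliography}

\end{document}
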